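\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\ls}{\lesssim}
\newcommand{\en}{\mathbf{e}_n}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\oW}{\overline{W}}

\begin{document}

\title{A short proof of geometric blowup for 1D quasilinear strictly hyperbolic systems with large initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For 1D $n\times n$ strictly hyperbolic systems with a genuinely nonlinear eigenvalue, Li, Xu and Yin found a class of data of slope $-1/\ve$ whose solutions first become singular at one point. There one component forms a $C^{1/3}$ cusp, while the other components remain $C^1$. We give a short proof of their theorem, including its rates in $\ve$. We follow the characteristics of the compressive family and propagate only the first three time derivatives of the solution, in the maximum norm. The large wave enters this estimate only through its total variation, and the remaining bounds follow by integration in time. The proof needs no modulation equations, no weights, and no energy estimates beyond the standard local existence theorem.
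\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s1}

This paper deals with the first singularity of a classical solution to
\begin{equation}\label{sysu}
\p_tu+F(u)\p_xu=0,\qquad x\in\R,\quad u=(u_1,\dots,u_n)^\top .
\end{equation}
The matrix $F$ is smooth near $u=0$. The system is strictly hyperbolic, so $F(u)$ has $n$ distinct real eigenvalues. One of them, $\lambda(u)$, is assumed to be genuinely nonlinear: its right eigenvector $\gamma(u)$ satisfies $\nabla\lambda\cdot\gamma\ne0$.

\subsection{Reviews and the problem}

For a scalar equation the characteristics are straight lines. When they focus, $\p_xu$ becomes infinite and $u$ stays bounded. Alinhac \cite{Al} calls this mechanism geometric blowup. For $2\times2$ systems, Lax \cite{Lax} proved blowup of the gradient by means of Riemann invariants. For general $n$ and small data, blowup was proved by John \cite{Jo}, and the asymptotic lifespan was found by H\"ormander, see \cite[Chapter 4]{Ho}. Christodoulou and Perez \cite{CP} described John's solutions in characteristic coordinates.

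Li, Xu and Yin \cite{LXY} treated general $n$ for a class of data with small amplitude and large slope. They adapted the modulated self-similar analysis of Buckmaster, Shkoller and Vicol \cite{BSV1,BSV2}. Their proof combines three modulation equations, weighted estimates in several regions, a classification of the transversal characteristics into six cases, and weighted energy estimates of order at least six.

Two later lines of work are close to the present paper. Neal, Shkoller and Vicol \cite{NSV1,NSV2} constructed cusps for the Euler equations in characteristic coordinates, without self-similar variables. Anderson, Chaturvedi and Graham \cite{ACG} proved for general systems that shock formation is stable near a simple wave, under a mild condition when the wave has intermediate speed. They also obtained smoothness in eikonal coordinates and a full expansion at a nondegenerate singularity, which is a finer description than the one sought here. Their theorem perturbs a fixed simple wave, whereas in \cite{LXY} the underlying wave varies with $\ve$ and explicit rates in $\ve$ are asserted. For the construction of a shock after the blowup time, see \cite{DY,YZ}.

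Our problem is to prove the theorem of \cite{LXY}, with its rates, by a direct and elementary argument.

\subsection{Statement of the main result}

Straightening the vector field $\gamma$ by the flow box theorem, and shifting the initial time, puts the Cauchy problem for \eqref{sysu} in the form
\begin{equation}\label{sys}
\p_tw+A(w)\p_xw=0,\qquad w(x,-\ve)=w_0(x)=(w_{10},\dots,w_{n0})^\top(x).
\end{equation}
Here $A=(a_{ij})$ is smooth near $0$ and has distinct real eigenvalues $\mu_1,\dots,\mu_n$, not necessarily in increasing order. After a Galilean transformation and a scaling of $w_n$,
\begin{equation}\label{struct}
A(w)\en=\mu_n(w)\en,\qquad \mu_n(0)=0,\qquad \p_{w_n}\mu_n(0)=1 .
\end{equation}
As in \cite{LXY}, the theorem is stated for this normal form, and $w_n$ is called the bad component and $w_1,\dots,w_{n-1}$ the good ones.

Fix $\kappa_0\in\R$ and an integer $m\ge6$. Write $y=\ve^{-3/2}x$, $\eta(y)=1+y^2$ and $\cL=\ve^{-1/10}$. Let $\oW(y)$ be the real root of $\oW^3+\oW+y=0$, and put
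\[
\hat w(x)=w_{n0}(x)-\kappa_0\ve^{1/3}-\ve^{1/2}\oW(y).
\]
For the bad component we assume
\begin{equation}\label{d1}
w_{n0}(0)=\kappa_0\ve^{1/3},\quad w_{n0}'(0)=-\ve^{-1},\quad w_{n0}''(0)=0,\quad w_{n0}'''(0)=6\ve^{-4}
\end{equation}
and
\begin{equation}\label{d2}
\begin{aligned}
|\hat w'(x)|&\le\eta^{-1/3}(y)&&(|y|\le\cL),&\qquad |\hat w^{(4)}(x)|&\le\ve^{\frac19-\frac92}&&(|y|\le1),\\
\ve|w_{n0}'(x)|&\le2\eta^{-1/3}(y)&&(\cL\le|y|\le2\cL),&\qquad \ve|w_{n0}'(x)|&\le\eta^{-1}(y)&&(|y|\ge2\cL).
\end{aligned}
\end{equation}
For the good components we assume
\begin{equation}\label{d3}
|w_{j0}(x)|\le\ve,\qquad |w_{j0}'(x)|\le\eta^{-1/3}(y)\qquad(j<n).
\end{equation}
Finally,
\begin{equation}\label{d4}
\sum_{j<n}\|\p_x^mw_{j0}\|_{L^2}+\ve\|\p_x^mw_{n0}\|_{L^2}\le C_0\,\ve^{\frac32(1-m)} .
\end{equation}
The constants in $\ls$ and $O(\cdot)$ depend only on $A,\kappa_0,m$ and $C_0$. We set
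\[
c_\ve=\mu_n(\kappa_0\ve^{1/3}\en),\qquad\text{so that $c_\ve=0$ when $\kappa_0=0$.}
\]

\begin{thm}\label{main}
Assume \eqref{struct}. There is $\ve_0>0$ such that the following holds whenever $0<\ve<\ve_0$ and $w_0$ satisfies \eqref{d1}--\eqref{d4}. Problem \eqref{sys} has a unique classical solution up to a finite time $T^*$. This solution extends continuously to $\R\times[-\ve,T^*]$, satisfies $|w|\ls\ve^{1/3}$, and is $C^1$ there except at exactly one point $(x^*,T^*)$. Moreover:
\begin{enumerate}[$(1)$]
\item $T^*=O(\ve^{4/3})$ and $x^*=c_\ve(T^*+\ve)+O(\ve^2)$.
\item One has
\begin{gather*}
w-w_0\in C([-\ve,T^*),H^m(\R))\cap C^1([-\ve,T^*),H^{m-1}(\R)),\\
w_j\in C^1(\R\times[-\ve,T^*])\quad(j<n),\qquad w_n\in L^\infty([-\ve,T^*],C^{1/3}(\R)).
\end{gather*}
The last norm is bounded independently of $\ve$, and the exponent $1/3$ cannot be increased.
\item There are smooth functions $\xi(t),\tau(t)$ such that, for $-\ve\le t<T^*$,
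\begin{gather*}
(T^*-t)\,\p_xw_n(\xi(t),t)=-1+O(\ve^{1/3})\in(-2,-\tfrac12),\\
|\tau(t)-T^*|\ls\ve^{1/3}(T^*-t),\qquad |\xi(t)-x^*+c_\ve(T^*-t)|\ls\ve(T^*-t).
\end{gather*}
In particular, $(\xi(t),\tau(t))\to(x^*,T^*)$ and $\p_xw_n(\xi(t),t)\to-\infty$ as $t\nearrow T^*$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{main} is \cite[Theorem 1.1]{LXY}, where $m$ is called $\mu_0$. There $\kappa_0$ is described only as a suitable constant, and the conclusions are printed without $c_\ve$ and with $w$ in place of $w-w_0$.

For $\kappa_0=0$, our (1) and (3) give exactly the printed bounds. For $\kappa_0\neq0$ the drift cannot be omitted, since (1) yields $x^*=\kappa_0\ve^{4/3}+O(\ve^{5/3})$. This is already visible for $A=\operatorname{diag}(1,\dots,n-1,w_n)$, where $(x^*,T^*)=(\kappa_0\ve^{4/3},0)$. The Sobolev assertion for $w$ itself presupposes $w_0\in L^2$, and in that case it is equivalent to ours.
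\end{rem}

\begin{rem}
All our hypotheses are among those of \cite{LXY}. We do not need the further assumptions made there on $w_{n0}-w_{n0}(0)$, $\hat w$ and $w_{j0}''$, nor that $A(0)$ be diagonal. The estimates in modulated variables \cite[Theorem 3.1]{LXY}, through which the original proof passes, are neither used nor reproved.
\end{rem}

\subsection{Comments on the proof of Theorem \ref{main}}

After a fixed rescaling, the bad component has slope $\dl g$ with $\dl=\ve^{1/2}$, and the lifespan is about $\dl^{-1}$. The function $g$ has a unique, nondegenerate minimum $g(0)=-1$. Let $X(\al,s)$ be the flow of the $n$-th characteristic field, $J=\p_\al X$, and $V(\al,s)$ the solution along this flow. It is essentially enough to show that $J$ is close to $1+\dl sg$, uniformly on $\R$ and in $C^2$ near $\al=0$. Then $J$ first vanishes at one point and to second order, which produces the cubic cusp.

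\smallskip
$\bullet$ The system expresses $\p_\al\p_s^kV$ through $\p_s^{k+1}V$ and terms of lower order, with no division by $J$ (Lemma \ref{key}). Hence bounds on $\p_sV,\p_s^2V,\p_s^3V$ give the required $C^2$ control by integration in time.

\smallskip
$\bullet$ The same identity is a transport equation for $\p_s^kV$ along the other characteristics. When these are parametrized by $\al$, its coefficient is $O(\dl|g(\al)|+\dl^2)$. This has a small integral wherever the curve lies, so no case distinction is needed.

\smallskip
The main tools are known. The decomposition of the gradient into eigenvectors, the absence of self-interaction of one wave in the equations for the others, and the integration of a wave across transversal characteristics go back to John \cite{Jo}; see also \cite{Ho}. Removing the singularity by characteristic coordinates is the method of \cite{Al,CP,ACG}. The idea of estimating time derivatives first and recovering space derivatives by transversality is taken from \cite{NSV1,NSV2}. In \cite{NSV2} it is carried out for the Euler equations through $L^q$ energy estimates with $q\to\infty$, and its extension to general systems is anticipated. What we add is the reduction of the whole proof, for an arbitrary system, to one identity and one maximum norm estimate, with enough precision to give the rates in $\ve$.

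Section \ref{s2} rescales the data, and Section \ref{s3} derives the identity. Section \ref{s4} contains the bootstrap argument, and Section \ref{s5} deduces Theorem \ref{main}. The only results quoted without proof are an interpolation inequality and the local existence theorem, both stated in Appendix \ref{app}.

\section{Reduction}\label{s2}

From now on $\ve$ is sufficiently small. Set
\begin{equation}\label{scale}
\dl=\ve^{1/2},\qquad y=\dl^{-3}x,\qquad s=\dl^{-3}(t+\ve),\qquad W(y,s)=w(x,t).
\end{equation}
The equation is unchanged:
\begin{equation}\label{sysW}
\p_sW+A(W)\p_yW=0,\qquad W(y,0)=\phi(y):=w_0(\dl^3y).
\end{equation}
Define $g(y)=\ve w_{n0}'(\dl^3y)$, so that $\phi_n'=\dl g$.

\begin{lem}\label{data}
There are absolute constants $r,c\in(0,1)$ such that, with $I=[-r,r]$,
\begin{subequations}
\begin{align}
&g(0)=-1,\quad g'(0)=0,\qquad -1\le g\le-\tfrac12\ \text{ and }\ 5\le g''\le7\ \text{ on } I,\label{ga}\\
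&|g(y)|\le1-c\ \text{ for }|y|\ge r,\qquad |g|\le2\eta^{-1/3},\qquad \|g\|_{L^1}\ls\dl^{-1/15},\label{gb}\\
&|\phi_j|\le\dl^2,\quad|\phi_j'|\le\dl^3,\quad\|\phi_j'\|_{C^2(\R)}\ls\dl^{7/3}\quad(j<n),\label{gc}\\
&|\phi_n|\ls\dl^{2/3},\qquad\|\phi_n'\|_{C^2(\R)}\ls\dl^{1/3}.\label{gd}
\end{align}
\end{subequations}
\end{lem}

\begin{proof}
We have $g(y)=\oW'(y)+\ve\hat w'(x)$. By \eqref{d2}, $|g'''-\oW^{(4)}|\le\ve^{10/9}$ on $[-1,1]$, so $g'''$ is bounded there by an absolute constant. By \eqref{d1}, $(g,g',g'')(0)=(-1,0,6)$. This gives \eqref{ga} for a small absolute $r$.

Since $1+y^2=1+\oW^2(1+\oW^2)^2\le(1+3\oW^2)^3$, we have $|\oW'|=(1+3\oW^2)^{-1}\le\eta^{-1/3}$. Thus \eqref{d2} bounds $|g|$ by $(1+\ve)\eta^{-1/3}$ for $|y|\le\cL$, by $2\eta^{-1/3}$ everywhere, and by $\eta^{-1}$ for $|y|\ge2\cL$. This proves \eqref{gb} with $2c=1-\eta^{-1/3}(r)$, because $\cL^{1/3}=\dl^{-1/15}$. It follows that $|\phi_n|\le|\kappa_0|\dl^{2/3}+\dl\|g\|_{L^1}\ls\dl^{2/3}$.

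The first two bounds in \eqref{gc} come from \eqref{d3}. Now let $f$ be either $g$ or $\dl^{-3}\phi_j'$ with $j<n$. Then $f\in L^2$ and $|f|\le1$. Since $\|\p_y^m\phi_i\|_{L^2}=\dl^{3m-3/2}\|\p_x^mw_{i0}\|_{L^2}$ for every $i$, \eqref{d4} gives $\|f^{(m-1)}\|_{L^2}\ls\dl^{-3/2}$. Apply Lemma \ref{GN} with $l=m-1\ge5$ and $k\le2$, so that $\theta\le4/9$. We obtain $\|f\|_{C^2(\R)}\ls\dl^{-2/3}$, which completes \eqref{gc} and \eqref{gd}.
\end{proof}

We shall work with the norm
\[
\|f\|_*=\|f\|_{L^\infty(\R)}+\|f\|_{C^2(I)} .
\]
By Lemma \ref{data},
\begin{equation}\label{star0}
\|g\|_*\ls1,\qquad\|\phi\|_*\ls\dl^{2/3}.
\end{equation}

Fix $\rho\in(0,1)$ such that, on a neighborhood of $\{|w|\le2\rho\}$, the matrix $A$ is smooth and strictly hyperbolic, with smooth dual bases of right eigenvectors $\gamma_i$ and left eigenvectors $\ell_i$, and with $\gamma_n=\en$. The product and chain rules give, for each smooth $G$,
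\begin{equation}\label{alg}
\|f_1f_2\|_*\ls\|f_1\|_*\|f_2\|_*,\qquad \|G(f)-G(0)\|_*\le C_G\|f\|_*\quad\text{if }\|f\|_*\le\rho.
\end{equation}

We saw above that $\phi'\in H^{m-1}$. Let $W$ be the solution of \eqref{sysW} given by Lemma \ref{LWP}, and let $[0,S)$ be its maximal interval. Since $m\ge6$, Sobolev embedding and the equation show that $W$ has bounded continuous derivatives up to order five on $\R\times[0,s_0]$, for each $s_0<S$.

\section{Reformulation under the characteristic coordinates}\label{s3}

Define
\[
\p_sX(\al,s)=\mu_n\big(W(X(\al,s),s)\big),\qquad X(\al,0)=\al,\qquad V(\al,s)=W(X(\al,s),s).
\]
The functions $X-\al$ and $V$ have the regularity just stated for $W$. For $s<S$, the map $X(\cdot,s)$ is an increasing diffeomorphism of $\R$. A dot will denote $\p_s$ at fixed $\al$, and coefficients such as $\mu_i,\ell_i$ are evaluated at $V$. Put
\[
J=\p_\al X>0,\qquad q=\ell_n\p_\al V,\qquad N=\sum_{i<n}\frac{\gamma_i\ell_i}{\mu_n-\mu_i},\qquad Z_k=\sum_{j=1}^k|\p_s^jV| .
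\]

\subsection{The equations of $J$, $q$ and $\p_s^kV$}

By the chain rule, $\p_\al V=J\p_yW$ and $\dot V=(\mu_n-A)\p_yW$. Hence $J\ell_i\dot V=(\mu_n-\mu_i)\ell_i\p_\al V$ for every $i$, that is,
\begin{equation}\label{dec}
\ell_n\dot V=0,\qquad \p_\al V=q\en+JN\dot V .
\end{equation}
Next, $\dot J=\p_\al(\mu_n(V))$ and $\dot q=\p_s(\ell_n\p_\al V)-\p_\al(\ell_n\dot V)$. The second derivatives of $V$ cancel in the last expression, so
\begin{equation}\label{ode}
\dot J=\nabla\mu_n\cdot\p_\al V,\qquad
\dot q=\sum_{j,k}\big(\p_{w_j}\ell_n^k-\p_{w_k}\ell_n^j\big)\dot V_j\,\p_\al V_k ,
\end{equation}
where $\ell_n^k$ are the entries of $\ell_n$.

\begin{lem}\label{key}
For $k=1,2,3$,
\begin{equation}\label{id}
\p_\al\p_s^kV=JN\,\p_s^{k+1}V+qP_k+JQ_k .
\end{equation}
Here $P_k,Q_k$ are vector-valued polynomials in the entries of $\p_sV,\dots,\p_s^kV$, whose coefficients are smooth functions of $V$ determined by $A$. Every monomial of $P_k$ has degree at least one, and every monomial of $Q_k$ has degree at least two.
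\end{lem}

\begin{proof}
Let $\cP_d$ stand for any polynomial in $\p_sV,\p_s^2V,\dots$, with coefficients smooth in $V$, all of whose monomials have degree at least $d$. Then $\p_s\cP_d=\cP_d$ and $\p_sN=\cP_1$. By \eqref{dec} and \eqref{ode},
\[
\dot J=q\cP_0+J\cP_1,\qquad \dot q=q\cP_1+J\cP_2 .
\]
Therefore the class of expressions $q\cP_1+J\cP_2$ is stable under $\p_s$. It contains $\dot q\,\en$ and $\p_s(JN)\p_s^kV$ for $k\ge1$. Now differentiate the second identity of \eqref{dec} $k$ times in $s$. At each step all terms except $JN\p_s^{k+1}V$ belong to this class, and they involve derivatives of order at most $k$.
\end{proof}

\subsection{Initial data under the characteristic coordinates}

\begin{lem}\label{init}
At $s=0$ one has $V=\phi$, $J=1$ and
\[
\|q-\dl g\|_*\ls\dl^{7/3},\qquad Z_1\ls\dl^3,\qquad Z_3\ls\dl^{7/3}.
\]
\end{lem}

\begin{proof}
Since $\ell_n\en=1$, initially $q-\dl g=\sum_{j<n}\ell_n^j(\phi)\phi_j'$. The first bound follows from \eqref{gc}, \eqref{star0} and \eqref{alg}.

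In the variables $(y,s)$, the function $\p_s^kV$ equals $D^kW$, where $D=\p_s+\mu_n(W)\p_y$. By \eqref{struct},
\[
DW=\sum_{j<n}(\mu_n-A)\mathbf e_j\,\p_yW_j,\qquad \p_sW_j=-\sum_{i<n}a_{ji}\p_yW_i\quad(j<n).
\]
Together with \eqref{sysW}, this shows by induction that $D^kW$ is a linear combination of the good derivatives $\p_y^lW_j$, with $1\le l\le k$ and $j<n$. Its coefficients are smooth functions of $W,\dots,\p_y^{k-1}W$. The bounds on $Z_1$ and $Z_3$ now follow from \eqref{gc} and \eqref{gd}.
\end{proof}

\section{Bootstrap estimates}\label{s4}

\begin{prop}\label{est}
For $0\le s<\min\{S,2/\dl\}$,
\begin{subequations}\label{e}
\begin{align}
&\|q-\dl g\|_*+\|\p_\al V-\dl g\,\en\|_*\ls\dl^2,\qquad \|V\|_*\ls\dl^{2/3},\label{ea}\\
&\|\dot J-\dl g\|_*\ls\dl^{5/3},\qquad \|J-1-\dl sg\|_*\ls\dl^{2/3},\label{eb}\\
&\|Z_1\|_{L^\infty}\ls\dl^3,\qquad \|Z_3\|_{L^\infty}\ls\dl^{7/3}.\label{ec}
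\end{align}
\end{subequations}
\end{prop}

\subsection{Bootstrap assumptions}

Let $s_0<\min\{S,2/\dl\}$, and suppose that on $[0,s_0]$
\begin{equation}\label{B}
\|V\|_*\le\rho,\qquad\|J-1-\dl sg\|_*\le1,\qquad\|q-\dl g\|_*\le\dl,\qquad\|Z_3\|_{L^\infty}\le\dl^2 .
\end{equation}
These four norms are continuous in $s\in[0,S)$. The inequalities are strict at $s=0$, by \eqref{star0} and Lemma \ref{init}. For small $\dl$, \eqref{e} improves each of them. To prove Proposition \ref{est}, it therefore suffices to derive \eqref{e} on $[0,s_0]$ from \eqref{B}. Note that \eqref{B} implies $\|J\|_*\ls1$ and $\|q\|_*\ls\dl$.

\subsection{Estimates on the bad component}

Identity \eqref{id} with $k=1,2$ gives $|\p_\al\dot V|+|\p_\al\ddot V|\ls Z_3\le\dl^2$. So $\dot V$ and $\ddot V$ are $O(\dl^2)$ in $C^1(I)$. Using \eqref{id} with $k=1$ once more, we see that $\p_\al\dot V$ is $O(\dl^2)$ in $C^1(I)$. Thus
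\begin{equation}\label{Vdot}
\|\dot V\|_*\ls\dl^2 .
\end{equation}
By \eqref{alg}, \eqref{dec} and \eqref{ode}, we obtain in turn
\[
\|\p_\al V-q\en\|_*\ls\dl^2,\qquad\|\p_\al V\|_*\ls\dl,\qquad\|\dot q\|_*\ls\dl^3 .
\]
Integrate $\dot q$ and $\dot V$ over a time at most $2/\dl$. With Lemma \ref{init} and \eqref{star0}, this gives \eqref{ea}. Finally,
\[
\dot J-\dl g=\nabla\mu_n\cdot(\p_\al V-\dl g\,\en)+\big(\p_{w_n}\mu_n(V)-\p_{w_n}\mu_n(0)\big)\dl g .
\]
By \eqref{alg} and \eqref{ea}, the right side is $O(\dl^{5/3})$ in $\|\cdot\|_*$. One more integration proves \eqref{eb}.

\subsection{Estimates on the good components}

For $k\le3$, let $M_k<\infty$ be the supremum of $Z_k$ on $\R\times[0,s_0]$. Fix a point of this strip and $i<n$, and follow the characteristic $dy/ds=\mu_i(W)$ from that point back to $s=0$. Along this curve the label $\al$, defined by $y=X(\al,s)$, satisfies
\[
J\,\frac{d\al}{ds}=\mu_i-\mu_n\ne0 .
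\]
So $\al$ is strictly monotone and may serve as the parameter. All speeds are bounded, hence $|X-\al|\ls\dl^{-1}$ and $y$ varies by $O(\dl^{-1})$. Therefore $\al$ runs through an interval of length $O(\dl^{-1})$.

The derivative along the curve is
\[
\frac d{d\al}=\p_\al-\frac J{\mu_n-\mu_i}\,\p_s .
\]
Since $\ell_iN=\ell_i/(\mu_n-\mu_i)$, the highest order term in \eqref{id} cancels, and
\[
\frac d{d\al}\big(\ell_i\p_s^kV\big)=\ell_i(qP_k+JQ_k)+\frac{d\ell_i}{d\al}\,\p_s^kV .
\]
We have $|P_k|\ls Z_k$ and $|Q_k|\ls Z_k^2$. Also $|d\ell_i/d\al|\ls|dV/d\al|\ls|q|+JZ_1$ by \eqref{dec}. With \eqref{B} and \eqref{ea}, it follows that
\[
\Big|\frac d{d\al}\big(\ell_i\p_s^kV\big)\Big|\ls(|q|+JZ_k)Z_k\ls\big(\dl|g(\al)|+\dl^2\big)M_k .
\]
By \eqref{gb}, the integral of $\dl|g|+\dl^2$ over the interval is $O(\dl^{14/15})$. Hence, at the chosen point,
\[
|\ell_i\p_s^kV|\ls\|Z_k(\cdot,0)\|_{L^\infty}+\dl^{14/15}M_k\qquad(i<n).
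\]
For $i=n$, differentiate $\ell_n\dot V=0$ exactly $k-1$ times in $s$. This gives $|\ell_n\p_s^kV|\ls Z_k^2\le\dl^2M_k$. Summing over $i$ and over the orders up to $k$, we get
\[
M_k\ls\|Z_k(\cdot,0)\|_{L^\infty}+\dl^{14/15}M_k .
\]
The last term is absorbed for small $\dl$, and Lemma \ref{init} yields \eqref{ec}. This proves Proposition \ref{est}.\qed

\section{Proof of the main theorem}\label{s5}

\subsection{The blowup time and the zero of $J$}

By \eqref{eb}, $0<J(0,s)\le1-\dl s+O(\dl^{2/3})$ for $s<\min\{S,2/\dl\}$. Hence $\dl S\le1+O(\dl^{2/3})<2$, and Proposition \ref{est} holds on all of $[0,S)$.

The quantities $\dot X,\dot V,\ddot V,\dot q$ and $\|\dot J\|_*$ are bounded. So $X,V,\dot V,q,J$ extend continuously to $\R\times[0,S]$, and $J(\cdot,s)$ converges in $\|\cdot\|_*$ as $s\nearrow S$. By \eqref{dec}, wherever $J>0$,
\begin{equation}\label{grad}
\p_yW(X,s)=\frac qJ\,\en+N\dot V .
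\end{equation}
Since $S<\infty$ and $|W|\ls\dl^{2/3}$, Lemma \ref{LWP} forces $\inf J=0$ on $\R\times[0,S]$. As $g\ge-1$, \eqref{eb} then gives $\dl S\ge1-O(\dl^{2/3})$. Therefore
\begin{equation}\label{T}
\dl S=1+O(\dl^{2/3}),\qquad T^*:=\dl^3S-\ve=\ve(\dl S-1)=O(\ve^{4/3}).
\end{equation}

By \eqref{gb}, \eqref{eb} and \eqref{T}, $J\ge c/2$ for $|\al|\ge r$. Thus $J$ vanishes somewhere in the compact set $I\times[0,S]$, necessarily at a point $(\al^*,S)$ with $|\al^*|<r$. This is an interior minimum of $J(\cdot,S)\ge0$, so $\p_\al J(\al^*,S)=0$. By \eqref{ga} and \eqref{eb}, $4\le\p_\al^2J(\cdot,S)\le8$ on $I$. Taylor's formula and the bound on $\dot J$ now give, for $\al\in I$,
\begin{gather}
2(\al-\al^*)^2\le J(\al,S)\le4(\al-\al^*)^2,\label{quad}\\
J(\al,s)=J(\al,S)+\dl(S-s)\big(|g(\al)|+O(\dl^{2/3})\big).\label{lin}
\end{gather}
Recall that $|g|\ge\frac12$ on $I$ and $J\ge c/2$ outside $I$. Consequently
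\begin{equation}\label{low}
J(\al,s)\gtrsim\min\{1,(\al-\al^*)^2\}+\dl(S-s)\qquad\text{on }\R\times[0,S].
\end{equation}
In particular $(\al^*,S)$ is the only zero of $J$. We define $x^*=\dl^3X(\al^*,S)$.

\subsection{Regularity up to the blowup time}

Let $\al_2-\al_1=h>0$. At least half of $[\al_1,\al_2]$ lies at distance $h/4$ or more from $\al^*$. So \eqref{low} gives
\begin{equation}\label{sep}
X(\al_2,s)-X(\al_1,s)\gtrsim\min\{h,h^3\}\qquad(0\le s\le S).
\end{equation}
Since $X-\al$ is bounded, $(\al,s)\mapsto(X,s)$ is a proper continuous bijection of $\R\times[0,S]$, hence a homeomorphism. Therefore $V,\dot V,q,J$ are continuous functions of $(y,s)$ on the closed strip.

By \eqref{grad} and \eqref{sysW}, $w$ is then continuous up to $T^*$, and it is $C^1$ away from $(x^*,T^*)$. For $j<n$ the singular term in \eqref{grad} is absent:
\[
\p_yW_j=(N\dot V)_j,\qquad\p_sW_j=\dot V_j-\mu_n(N\dot V)_j .
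\]
Hence $w_j\in C^1(\R\times[-\ve,T^*])$.

For the bad component, \eqref{ea} gives $|V_n(\al_2,s)-V_n(\al_1,s)|\ls\dl h$, which we use when $h\le1$. For $h\ge1$, observe that \eqref{ec} implies
\begin{equation}\label{close}
|V(\al,s)-\phi(\al)|\ls\dl^2 .
\end{equation}
Together with $|g(\al)|\le2|\al|^{-2/3}$, this yields
\[
|V_n(\al_2,s)-V_n(\al_1,s)|\ls\dl\int_{\al_1}^{\al_2}|\al|^{-2/3}\,d\al+\dl^2\ls\dl h^{1/3}.
\]
In both cases \eqref{sep} bounds the increment of $V_n$ by $C\dl|X(\al_2,s)-X(\al_1,s)|^{1/3}$. In the original variables,
\[
|w_n(x_2,t)-w_n(x_1,t)|\ls|x_2-x_1|^{1/3}\qquad(-\ve\le t\le T^*).
\]
On the other hand, $\p_\al V_n\le-\dl/4$ on $I$ by \eqref{ea}, and $|X(\al,S)-X(\al^*,S)|\le\frac43|\al-\al^*|^3$ on $I$ by \eqref{quad}. So
\[
|w_n(x,T^*)-w_n(x^*,T^*)|\gtrsim|x-x^*|^{1/3}\qquad\text{for $x$ near $x^*$.}
\]
Thus $(x^*,T^*)$ is a singular point, and the exponent is optimal. The Sobolev regularity is part of Lemma \ref{LWP}, and $|w|\ls\ve^{1/3}$ is contained in \eqref{ea}. This proves the opening assertions of the theorem and (2).

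\subsection{The blowup point and the blowup rate}

Since $g'(0)=0$, \eqref{ea} gives $\p_\al^2V(0,s)=O(\dl^2)$, while $\p_\al V=O(\dl)$. Hence, at $\al=0$,
\[
\p_\al\dot J=\nabla\mu_n\cdot\p_\al^2V+\nabla^2\mu_n(\p_\al V,\p_\al V)=O(\dl^2).
\]
So $\p_\al J(0,S)=O(\dl)$. Since $\p_\al J(\al^*,S)=0$ and $\p_\al^2J(\cdot,S)\ge4$ on $I$, we conclude that $|\al^*|\ls\dl$. By \eqref{close} and Lemma \ref{data}, $V(\al^*,s)=\kappa_0\ve^{1/3}\en+O(\dl^2)$, and therefore
\begin{equation}\label{speed}
\dot X(\al^*,s)=c_\ve+O(\ve)\qquad(0\le s\le S).
\end{equation}
Integration gives
\[
x^*=\dl^3\al^*+\dl^3S\,(c_\ve+O(\ve))=c_\ve(T^*+\ve)+O(\ve^2).
\]
With \eqref{T}, this proves (1).

For (3), we take a constant and the tangent line to the singular characteristic:
\[
\tau(t)=T^*,\qquad\xi(t)=x^*-\dot X(\al^*,S)\,(T^*-t).
\]
These functions are smooth, and by \eqref{speed} they satisfy the two bounds on $\tau$ and $\xi$. It remains to compute the slope. For $s<S$, let $\beta=\beta(s)$ be the label of $\xi(t)$, so that
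\[
X(\beta,s)=X(\al^*,S)-\dot X(\al^*,S)(S-s).
\]
By \eqref{ec}, $|\ddot X|=|\nabla\mu_n\cdot\dot V|\ls\dl^3$. Hence \eqref{low} and Taylor's formula give
\[
\dl(S-s)\,|\beta-\al^*|\ls|X(\beta,s)-X(\al^*,s)|\ls\dl^3(S-s)^2 .
\]
Thus $|\beta-\al^*|\ls\dl^2(S-s)\ls\dl$. In particular $\beta\in I$, and $J(\beta,S)\ls\dl^3(S-s)$ by \eqref{quad}. Finally, \eqref{ea} and \eqref{lin} yield
\[
(T^*-t)\,\p_xw_n(\xi(t),t)=\frac{(S-s)\,\p_\al V_n(\beta,s)}{J(\beta,s)}
=\frac{g(\beta)+O(\dl)}{|g(\beta)|+O(\dl^{2/3})}=-1+O(\ve^{1/3}),
\]
because $g(\beta)\le-\frac12$. This proves (3), and with it Theorem \ref{main}.\qed

\appendix
\section{Appendix}\label{app}

We record the two classical results used above. The first is a case of the Gagliardo--Nirenberg inequality \cite{Ni}.

\begin{lem}\label{GN}
Let $0\le k<l$ be integers and $f\in H^l(\R)$. Then
\[
\|f^{(k)}\|_{L^\infty}\le C_l\,\|f\|_{L^\infty}^{1-\theta}\,\|f^{(l)}\|_{L^2}^{\theta},\qquad\theta=\frac k{l-1/2}.
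\]
\end{lem}

The second is the local existence and continuation theorem for symmetrizable systems; see \cite{Ka}, \cite[Theorems 2.1 and 2.2]{Ma} and \cite[Chapter 16, \S\S1--2]{Ta}.

\begin{lem}\label{LWP}
Let $A$ be smooth and strictly hyperbolic on a neighborhood of $\{|w|\le2\rho\}$. Let $m\ge2$ be an integer, $|\phi|\le\rho$ and $\phi'\in H^{m-1}(\R)$. Then there is a maximal $S\in(0,\infty]$ such that \eqref{sysW} has a classical solution on $[0,S)$ with $\|W(\cdot,s)\|_{L^\infty}<2\rho$ and
\[
W-\phi\in C([0,S),H^m(\R))\cap C^1([0,S),H^{m-1}(\R)).
\]
This solution is unique. If $S<\infty$ and $|W|\le\rho$ on $\R\times[0,S)$, then $\p_yW$ is unbounded on $\R\times[0,S)$.
\end{lem}

A symmetrizer is $\sum_i\ell_i^\top\ell_i$. When $\phi\notin L^2$, the theorem is applied to $\psi=W-\phi^\flat$, where $\phi^\flat$ is a mollification of $\phi$. This unknown has data $\phi-\phi^\flat\in H^m$ and solves
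\[
\p_s\psi+A(\phi^\flat+\psi)\p_y\psi=-A(\phi^\flat+\psi)\,\p_y\phi^\flat,
\]
where $\p_y\phi^\flat$ belongs to every $H^k(\R)$.

\end{document}
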